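\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst,amsfonts,amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{O}}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hxs}{\mathfrak{s}}
\newcommand{\hxt}{\mathfrak{t}}
\newcommand{\cond}{\mathfrak{f}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
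\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Spherical fusion categories of global dimensions at most $\sqrt5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be the golden ratio. We show that $\sqrt5(1-\phi^{-2m})$ is not the global dimension of a spherical fusion category for any $m\geq4$, which settles a problem left open by Schopieray. It follows that exactly seven numbers in $[1,\sqrt5]$ are such dimensions. We also show that $\sqrt5$, the first candidate for a limit point of these dimensions, is not a limit point. For global dimensions of odd norm, we prove discreteness when the dimension field is quadratic, and an explicit rank-finiteness theorem when it has prime degree.
\end{abstract}

\section{Introduction}\label{introduction}

Only finitely many fusion categories over $\FC$ have Frobenius-Perron dimension below a given bound. Nothing of this kind is known for the global dimension, because a small global dimension may have very large Galois conjugates. Etingof, Nikshych and Ostrik asked whether the set of global dimensions is discrete \cite[p.~596]{ENO}. The question is also open for the subset
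\begin{align*}
X_s:=\{\dim(\C)\mid \C\text{ is a spherical fusion category}\}\subseteq[1,\infty).
\end{align*}

Ostrik proved that $X_s\cap[1,c]$ is finite for $c<\sqrt2$, and with Etingof he determined $X_s$ below $\frac{4\sqrt3}{5}$ \cite{O2}. The strongest result so far is due to Schopieray \cite{Sch}. Put $\phi=\frac{1+\sqrt5}{2}$ and
\begin{align*}
D_m:=\sqrt5\,(1-\phi^{-2m}),\qquad m\geq1.
\end{align*}
He showed that an element of $X_s$ below $\sqrt5$ is $1$, $2$, one of two cubic numbers, or one of the $D_m$. The numbers $D_1,D_2,D_3$ are realized by the Yang-Lee category, by its Deligne square, and by a Galois conjugate of the even part of the 2D2 subfactor. He left open whether $D_m\in X_s$ for $m\geq4$. Since $D_m$ increases to $\sqrt5$, infinitely many realizations would give a negative answer to the question of \cite{ENO}.

Our approach comes from Yu's study of modular categories of global dimension $p^2$ \cite{Yu}. There, the congruence representation of $\SL(2,\Z)$ is decomposed, the Galois orbit of the unit object is located in it, and the outcome is compared with an upper bound for the rank in terms of the norm of the global dimension. We apply this scheme to the Drinfeld center of a spherical fusion category $\C$. The rank and the level are now unbounded, so we look only at the vectors spanned by the Galois orbit of the unit. These vectors were introduced in \cite{Sch}, where the matrix coefficients of the $S$-matrix on them are bounded. The numbers $D_m$ attain that bound, so it cannot exclude them.

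The new step is to estimate a second matrix coefficient together with the first. The second one computes $\tau=\sum_X\nu_2(X)\dim(X)$, where $\nu_2$ is the Frobenius-Schur indicator. The two coefficients differ only in a sign and in their factors at the prime $2$. As a result, a small conjugate of $\dim(\C)$ forces $\tau$ to be a definite proportion of $\dim(\C)$ (Theorem \ref{mainineq}), while the bound on the rank forces $\tau$ to be much smaller. Second indicators were used earlier, for fixed fusion rules of small rank, by Ostrik \cite{O1} and Larson \cite{La}.

In this way we prove that $D_m\notin X_s$ for all $m\geq4$ (Theorem \ref{noDm}). Together with Schopieray's theorem, this determines $X_s\cap[1,\sqrt5]$ (Corollary \ref{seven}). We also prove that $X_s$ has no limit point below $\frac{\sqrt{21}}{2}$, a number larger than $\sqrt5$ (Theorem \ref{nolimit}). When $\dim(\C)$ has odd norm, the factor at $2$ disappears and the method works for dimensions of any size. In that case we obtain discreteness for quadratic dimension fields, and rank-finiteness with an explicit bound for dimension fields of prime degree (Theorem \ref{odd}). Rank-finiteness is known for modular categories \cite{BNRW} and for spherical categories of rank at most $4$ \cite{O1,DPP}. We do not settle the discreteness question of \cite{ENO} in general.

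\begin{table}[htb]
\begin{center}
\caption{Notation}
\begin{tabular}{|c|l|}
\hline \textbf{Symbol} & \textbf{Meaning}\\
\hline $d_X$, $D$, $r$ & the dimension of $X$, the global dimension of $\C$, the rank of $\C$\\
\hline $K_\C$ & the dimension field $\FQ(d_X\mid X\in\Q(\C))$\\
\hline $x'$ & the Galois conjugate of $x\in K_\C$, when $K_\C$ is quadratic\\
\hline $\zeta_n$, $\sigma_b$ & $e^{2\pi i/n}$, and the automorphism $\zeta_n\mapsto\zeta_n^b$ of $\FQ(\zeta_n)$\\
\hline $\tau$ & $\sum_{X\in\Q(\C)}\nu_2(X)d_X$\\
\hline $\cond(\chi)$ & the conductor of a Dirichlet character $\chi$\\
\hline
\end{tabular}
\end{center}
\end{table}

Section \ref{preliminaries} collects the facts we need on formal codegrees, Drinfeld centers and indicators. Section \ref{section3} proves the main inequality for the dimension field $\FQ(\sqrt5)$. Section \ref{section4} applies it to global dimensions near $\sqrt5$. Section \ref{section5} treats global dimensions of odd norm.

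\section{Preliminaries}\label{preliminaries}
Throughout, $\C$ is a spherical fusion category over $\FC$, with unit object $I$ and set of isomorphism classes of simple objects $\Q(\C)$. General references are \cite{EGNO,ENO}.

\subsection{Dimensions and formal codegrees}
The dimensions $d_X=d_{X^*}$ of the simple objects are nonzero real cyclotomic integers. Thus $K_\C$ is a real abelian field containing $D=\sum_Xd_X^2$. For each $\sigma\in\Gal(K_\C/\FQ)$, some Galois conjugate of $\C$ has dimensions $\sigma(d_X)$.

Each irreducible representation $E$ of $\Gr(\C)\otimes_\Z\FC$ has a formal codegree $f_E$. It is an algebraic integer, $f_E\geq1$, and
\begin{align}\label{codegree}
\sum_{X\in\Q(\C)}|\tr_E(X)|^2=\dim(E)f_E,\qquad \sum_E\frac{\dim(E)}{f_E}=1;
\end{align}
see \cite[Section 2]{O1}. Galois automorphisms permute the pairs $(\dim(E),f_E)$. The homomorphism $\FPdim$ has formal codegree $\FPdim(\C)$. The homomorphisms $\sigma\circ\dim$, for $\sigma\in\Gal(K_\C/\FQ)$, are distinct and have formal codegrees $\sigma(D)$; in particular $[K_\C:\FQ]\leq r$. We write $\psi_E(x)$ for the scalar by which a central element $x$ acts on $E$.

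\begin{lemm}\label{finite}
For every $c$, only finitely many spherical fusion categories have all Galois conjugates of their global dimension at most $c$.
\end{lemm}
\begin{proof}
We have $r\leq c$ by \cite[Lemma 4.2.2]{O2}. So $D$ is an algebraic integer of bounded degree with bounded conjugates, and it takes finitely many values. Each value is taken by finitely many categories \cite[Theorem 1.1.1]{O2}.
\end{proof}

\subsection{Drinfeld centers and representations of $\SL(2,\Z)$}
Let $F:\Y(\C)\to\C$ be the forgetful functor from the Drinfeld center. Let $s$ be the $S$-matrix of $\Y(\C)$ divided by $D$, let $T=\diag(\theta_Z)$ be the matrix of twists, and let $N$ be the order of $T$. These matrices act on the Hilbert space $V$ with orthonormal basis $e_Z$, $Z\in\Q(\Y(\C))$. The matrix $s$ is symmetric and unitary, with $\overline{s_{Z,W}}=s_{Z^*,W}$ and $s^2e_Z=e_{Z^*}$. Put
$\hxs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\hxt=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We use the following facts. The first three are assembled in \cite[Sections 2 and 3]{Sch}.

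\begin{itemize}
\item[(Z1)] The assignment $\hxs\mapsto s$, $\hxt\mapsto T$ is a unitary representation $\rho$ of $\SL(2,\Z)$ which factors through $\SL(2,\Z/N)$. The field $\FQ(\zeta_N)$ contains $K_\C$ and the entries of $s$ \cite[Theorems 6.7 and 7.1]{NS2}.
\item[(Z2)] If $ab\equiv1\pmod N$, then $T^bsT^asT^b=\sigma_b(s)$ and $\rho(\diag(b,a))=\sigma_b(s)s^{-1}$ \cite[Theorem II]{DLN}.
\item[(Z3)] There are pairwise non-isomorphic simple objects $A_E$ of $\Y(\C)$ with trivial twist such that $s_{A_E,Z}=\psi_E(F(Z))/f_E$ for all $Z$ \cite[Section 2]{O1}. In particular $f_E=D/d_{A_E}\in K_\C$.
\item[(Z4)] A prime divides $N$ if and only if it divides the norm of $D$ \cite[Theorem 3.9]{BNRW}.
\end{itemize}

Write $A_\sigma$ for the object attached to $E=\sigma\circ\dim$. Then $A_1=I$ and
\begin{align}\label{rows}
s_{A_\sigma,Z}=\sigma(d_Z/D).
\end{align}
These rows of $s$ are real, so every $A_\sigma$ is self-dual.

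We also need the two main theorems of \cite{Sch}. Characters of $\Gal(K_\C/\FQ)$ are viewed as even primitive Dirichlet characters.

\begin{theo}[{\cite[Theorem 5.1]{Sch}}]\label{conductor}
For every character $\chi$ of $\Gal(K_\C/\FQ)$,
\begin{align*}
\Big|\sum_{\sigma\in\Gal(K_\C/\FQ)}\frac{\chi(\sigma)}{\sigma(D)}\Big|^2\leq\frac1{\cond(\chi)}.
\end{align*}
\end{theo}

Let $\alpha_3\approx1.841$ and $\alpha_5\approx2.156$ be the smallest roots of $x^3-14x^2+49x-49$ and $x^3-42x^2+245x-343$, respectively.

\begin{theo}[{\cite[Theorem 7.1]{Sch}}]\label{candidates}
If $D<\sqrt5$, then $D\in\{1,2,\alpha_3,\alpha_5\}\cup\{D_m\mid m\geq1\}$. The numbers $1,2,\alpha_3,\alpha_5,D_1,D_2,D_3$ belong to $X_s$.
\end{theo}

The proof of Theorem \ref{candidates} in \cite{Sch} is computer assisted. We use that theorem only in Corollary \ref{seven}.

\subsection{Frobenius-Schur indicators}
The indicator $\nu_n(X)$ is the trace of an operator on $\Hom(I,X^{\otimes n})$ whose $n$-th power is the identity. For simple $X$ we have $\nu_1(X)=\delta_{X,I}$. Moreover $\nu_2(X)=\pm1$ if $X\cong X^*$, and $\nu_2(X)=0$ otherwise. By \cite[Theorem 4.1]{NS1},
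\begin{align}\label{NSformula}
\nu_n(X)=\frac1D\sum_{Z\in\Q(\Y(\C))}[F(Z):X]\,d_Z\,\theta_Z^n.
\end{align}
Set $y_n:=\sum_{X\in\Q(\C)}\nu_n(X)X$, so that $y_1=I$ and $\dim(y_2)=\tau$. The second assertion below is a form of the formula for higher Gauss sums in \cite{NSW}.

\begin{lemm}\label{indicator}
The element $y_n$ is central, and $\psi_E(y_n)=f_E\,(sT^ns)_{A_E,I}$ for all $E$. If $n$ is prime to $N$, then $\psi_E(y_n)=f_E/\sigma_n^{-1}(f_E)$.
\end{lemm}
\begin{proof}
Equation (\ref{NSformula}) says that $y_n=\sum_Z\theta_Z^ns_{Z,I}F(Z)$, and each $F(Z)$ is central. The first formula now follows from (Z3). If $nb\equiv1\pmod N$, then $sT^ns=T^{-b}\sigma_b(s)T^{-b}$ by (Z2). Both $A_E$ and $I$ have trivial twist, so the $(A_E,I)$ entry of this matrix is $\sigma_b(1/f_E)$.
\end{proof}

The first inequality of the next lemma is the quadratic case of the bound for the rank used in \cite[Section 3.1]{Yu}.

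\begin{lemm}\label{upper}
If $K_\C$ is quadratic, then
\begin{align*}
r^2\leq DD',\qquad (r-1)^2\leq(D-1)(D'-1),\qquad \frac{|\tau|}{D}\leq\Big(\frac{D'}{D}\Big)^{1/4}.
\end{align*}
\end{lemm}
\begin{proof}
Each $d_Xd_X'$ is a nonzero integer, so $r\leq\sum_X|d_Xd_X'|\leq\sqrt{DD'}$ by the Cauchy-Schwarz inequality. Omitting $X=I$ gives the second inequality. Finally, $|\tau|\leq\sum_X|d_X|\leq\sqrt{rD}\leq D^{3/4}D'^{1/4}$.
\end{proof}

\section{Fusion categories with dimension field $\FQ(\sqrt5)$}\label{section3}
In this section $K_\C=\FQ(\sqrt5)$, and $Y=A_\sigma$ for the nontrivial automorphism $\sigma$ of this field. Put
\begin{align*}
w_\pm:=\frac{e_I\pm e_Y}{\sqrt2},\qquad a_\pm:=\frac1D\pm\frac1{D'},\qquad b_\pm:=\frac\tau D\pm\frac{\tau'}{D'}.
\end{align*}
Let $\chi_+$ be the trivial character and let $\chi_-$ be the Legendre symbol modulo $5$.

\subsection{Two matrix coefficients}
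Let $M=20N$. We regard $\rho$ as a representation of
\begin{align*}
\Gamma:=\SL(2,\Z/M)=\prod_{p\mid M}\Gamma_p,\qquad \Gamma_p:=\SL(2,\Z/p^{v_p(M)}).
\end{align*}
Let $B\subseteq\Gamma$ be the subgroup of upper triangular matrices. By (Z2) and (\ref{rows}), the $A_\kappa$-row of $\rho(\diag(b,b^{-1}))$ is the unit vector at $A_{\sigma_b\kappa}$. So this unitary matrix fixes $e_I$ and $e_Y$ if $\chi_-(b)=1$, and exchanges them otherwise. As $T$ fixes both vectors,
\begin{align}\label{borel}
\rho(\beta)w_\pm=\chi_\pm(\beta_{11})\,w_\pm\qquad\text{for all }\beta\in B.
\end{align}

Let $c(g)$ denote the lower left entry of a matrix $g$, and put
\begin{align*}
u_n:=\hxs\hxt^n\hxs^{-1}=\begin{pmatrix}1&0\\-n&1\end{pmatrix},\qquad \Omega_n:=\{g\in\Gamma\mid c(g)\in n(\Z/M)^\times\}.
\end{align*}
We define the following operators on $V$.
\begin{itemize}
\item $H_p$ is the average of $\rho(g)$ over all $g\in\Gamma_p$ with $p\nmid c(g)$.
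\item $J$ is the average of $\rho(g)$ over all $g\in\Gamma_2$ with $c(g)\equiv2\pmod4$.
\item $H_5^-$ is the average of $\chi_-(c(g))\rho(g)$ over all $g\in\Gamma_5$ with $5\nmid c(g)$.
\item $O_+:=\prod_{p\neq2}H_p$ and $O_-:=H_5^-\prod_{p\neq2,5}H_p$, where $p$ runs over the prime divisors of $M$.
\end{itemize}
Operators attached to different primes commute.

\begin{lemm}\label{coefficients}
We have $\langle\rho(g)w_+,w_+\rangle=a_+$ for all $g\in\Omega_1$. Moreover,
\begin{align*}
a_\pm=\langle H_2O_\pm w_\pm,w_\pm\rangle,\qquad b_\pm=\pm\langle JO_\pm w_\pm,w_\pm\rangle.
\end{align*}
\end{lemm}
\begin{proof}
Let $n\in\{1,2\}$. We first check that $\Omega_n=Bu_nB$. For $\beta,\gamma\in B$ we have $c(\beta g\gamma)=\beta_{11}^{-1}c(g)\gamma_{11}$, so $\Omega_n$ is a union of double cosets. To see that there is only one, we work at each prime. Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_p$. If $c$ is a unit, then $g=\hxt^{a/c}\diag(c^{-1},c)\,\hxs\,\hxt^{d/c}$. If $p=2$ and $c\equiv2\pmod 4$, then $a$ is a unit and the coset $gB$ is determined by $c/a$. For $\hxt^\lambda u_2$ this ratio is $-2/(1-2\lambda)$, which runs over all elements congruent to $2$ modulo $4$. This proves the claim.

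By (\ref{borel}), the function $g\mapsto\chi_\pm(c(g))\langle\rho(g)w_\pm,w_\pm\rangle$ is therefore constant on $\Omega_n$. The set $\Omega_n$ is the product of its local components, and $\chi_\pm(-1)=1$, $\chi_\pm(-2)=\pm1$. Averaging over $\Omega_n$ gives
\begin{align*}
\langle\rho(u_1)w_\pm,w_\pm\rangle=\langle H_2O_\pm w_\pm,w_\pm\rangle,\qquad
\langle\rho(u_2)w_\pm,w_\pm\rangle=\pm\langle JO_\pm w_\pm,w_\pm\rangle.
\end{align*}

It remains to compute the left-hand sides. Write the $\Gamma_5$-component of $u_n$ as $\beta\hxs\gamma$ with $\beta,\gamma\in B\cap\Gamma_5$, and let $h=\diag(2,2^{-1})\in\Gamma_5$. Since $h\hxs h=\hxs$, we have $(\beta h\beta^{-1})u_n(\gamma^{-1}h\gamma)=u_n$. Both outer factors fix $w_+$ and negate $w_-$, hence $\langle\rho(u_n)w_\mp,w_\pm\rangle=0$. Using $w_++w_-=\sqrt2e_I$ and $s^{-1}e_I=se_I$, we get
\begin{align*}
\langle\rho(u_n)w_\pm,w_\pm\rangle=\langle\rho(u_n)e_I,e_I\pm e_Y\rangle=(sT^ns)_{I,I}\pm(sT^ns)_{Y,I}.
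\end{align*}
By Lemma \ref{indicator}, this equals $a_\pm$ for $n=1$ and $b_\pm$ for $n=2$.
\end{proof}

The next lemma consists of standard Hecke algebra relations. The norm bound in part (3) is a case of the local computation in \cite[Section 4]{Sch}.

\begin{lemm}\label{spectra}
The operators $H_p$, $J$ and $H_5^-$ are self-adjoint, and the following hold.
\begin{itemize}
\item[(1)] The eigenvalues of $H_p$ lie in $\{1,-\frac1p,0\}$. The eigenspace for $1$ is the space of $\Gamma_p$-fixed vectors.
\item[(2)] $H_2$ and $J$ commute. Their joint eigenvalues lie in $\{(1,1),(-\frac12,1),(0,-1),(0,0)\}$.
\item[(3)] The eigenvalues of $H_5^-$ lie in $\{0,\pm\frac1{\sqrt5}\}$. Its image is fixed pointwise by the kernel of $\Gamma_5\to\SL(2,\FF_5)$.
\end{itemize}
\end{lemm}
\begin{proof}
Let $P_j$ be the average of $\rho$ over the subgroup $\{g\in\Gamma_p\mid c(g)\equiv0\bmod p^j\}$. The $P_j$ are orthogonal projections whose images increase with $j$. The subgroup for $j=1$ has index $p+1$ in $\Gamma_p$. For $p=2$, the subgroup for $j=2$ has index $2$ in the one for $j=1$. Hence $(p+1)P_0=P_1+pH_p$ and, for $p=2$, $2P_1=P_2+J$. That is,
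\begin{align*}
H_p=P_0-\tfrac1p(P_1-P_0),\qquad J=P_1-(P_2-P_1).
\end{align*}
This gives (1) and (2).

The weights defining $H_5^-$ depend only on $g$ modulo $5$. So $H_5^-$ vanishes on the orthogonal complement of the space $W$ of vectors fixed by the kernel in (3), and on $W$ we may compute in the group algebra of $\SL(2,\FF_5)$. There $H_5^-=P\hxs P$, where $P$ is the idempotent of the character $\beta\mapsto\chi_-(\beta_{11})$ of the upper triangular subgroup. This is self-adjoint, because $\hxs^{-1}=-\hxs$ and $\chi_-(-1)=1$. The idempotent of $\chi_-$ on the diagonal subgroup commutes with $\hxs$, and $c(\hxs\hxt^\lambda\hxs)=\lambda$. Therefore
\begin{align*}
(P\hxs P)^2=\frac15\sum_{\lambda\in\FF_5}P\hxs\hxt^\lambda\hxs P=\frac15P+\frac15\sum_{\lambda\neq0}\chi_-(\lambda)P\hxs P=\frac15P,
\end{align*}
which proves (3).
\end{proof}

\subsection{An inequality and a congruence}
\begin{prop}\label{keyprop}
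Let $K_\C=\FQ(\sqrt5)$.
\begin{itemize}
\item[(1)] We have $2a_+-b_+\leq1$. If equality holds, then $w_+$ is fixed by $\Gamma_5$.
\item[(2)] We have $|4a_-+b_-|\leq\frac3{\sqrt5}$.
\item[(3)] If $|a_-|=\frac1{\sqrt5}$, then $w_-$ is fixed by every $g\in\Gamma$ with $g\equiv1\pmod5$, and $b_-=-a_-$.
\end{itemize}
\end{prop}
\begin{proof}
We combine Lemmas \ref{coefficients} and \ref{spectra}. The vectors $w_\pm$ have length $1$, and in each product below the factors are commuting self-adjoint operators.

(1) We have $2a_+-b_+=\langle(2H_2-J)O_+w_+,w_+\rangle$. The eigenvalues of $2H_2-J$ lie in $\{1,-2,0\}$, and those of $O_+$ lie in $[-\frac13,1]$. So every eigenvalue of the product is at most $1$, and the value $1$ occurs only where $O_+=1$. In the case of equality we thus get $O_+w_+=w_+$, which forces $H_pw_+=w_+$ for every odd $p$.

(2) We have $4a_-+b_-=\langle(4H_2-J)O_-w_-,w_-\rangle$. The eigenvalues of $4H_2-J$ lie in $\{3,-3,1,0\}$, and $O_-$ has norm at most $\frac1{\sqrt5}$.

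(3) The operator $H_2O_-$ has norm at most $\frac1{\sqrt5}$. So the hypothesis makes $w_-$ an eigenvector of it with eigenvalue $\pm\frac1{\sqrt5}$. Such a vector lies in the image of $H_5^-$ and satisfies $H_pw_-=w_-$ for all $p\neq5$. This gives the first assertion. It also gives $Jw_-=w_-=H_2w_-$, whence $b_-=-a_-$.
\end{proof}

\begin{theo}\label{mainineq}
Let $\C$ be a spherical fusion category with $K_\C=\FQ(\sqrt5)$. Then
\begin{align*}
\frac{3}{D'}\leq\frac{\phi^2}{\sqrt5}+\frac{\tau+1}{D}.
\end{align*}
\end{theo}
\begin{proof}
Parts (1) and (2) of Proposition \ref{keyprop} give
\begin{align*}
\frac{2-\tau}{D}+\frac{2-\tau'}{D'}\leq1,\qquad \frac{4+\tau'}{D'}-\frac{4+\tau}{D}\leq\frac3{\sqrt5}.
\end{align*}
Adding them eliminates $\tau'$, and $1+\frac3{\sqrt5}=\frac{2\phi^2}{\sqrt5}$.
\end{proof}

\begin{exam}
The inequality is sharp. For the Fibonacci category, $\tau+1=\phi+2=D$ and $D'=D_1$, and equality holds. The even part of the 2D2 subfactor has dimensions $1,1,\phi^3,\phi^3$, so $D=20+8\sqrt5$ and $D'=D_3$. Its nontrivial invertible object has second indicator $-1$ \cite[Section 6]{Sch}, so $\tau\leq2\phi^3$. Here Theorem \ref{mainineq} reads $\tau\geq2\phi^3$, and equality holds again.
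\end{exam}

One borderline case will require a congruence. It is proved by the argument behind Cauchy's theorem for Hopf algebras and fusion categories \cite{KSZ,NS1}.

\begin{lemm}\label{congruence}
If $K_\C=\FQ(\sqrt5)$, then $\dim(y_5)\equiv D^4$ modulo the prime $1-\zeta_5$ of $\Z[\zeta_5]$.
\end{lemm}
\begin{proof}
Write $[x:I]$ for the coefficient of $I$ in $x\in\Gr(\C)\otimes_\Z\FC$. The indicator $\nu_5(X)$ is a sum of $[X^5:I]$ fifth roots of unity, so $\nu_5(X)\equiv[X^5:I]$. The residue field is $\FF_5$, so $d_X\equiv d_X^5$. Let $R=\sum_Xd_XX$. The number $[X_1\cdots X_5:I]$ is invariant under cyclic permutations of the factors, and nonconstant tuples lie in orbits of size $5$. Hence
\begin{align*}
\dim(y_5)\equiv\sum_Xd_X^5[X^5:I]\equiv[R^5:I].
\end{align*}
Finally $R^2=DR$ and $[R:I]=1$, so $[R^5:I]=D^4$.
\end{proof}

\section{Fusion categories of global dimension near $\sqrt5$}\label{section4}
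We first show that no dimension field other than $\FQ(\sqrt5)$ matters near $\sqrt5$.

\begin{lemm}\label{otherfields}
If $K_\C\neq\FQ(\sqrt5)$, then $\left|\frac1D-\frac1{\sigma(D)}\right|\leq\frac2{\sqrt{21}}$ for all $\sigma\in\Gal(K_\C/\FQ)$.
\end{lemm}
\begin{proof}
Let $\Xi$ be the character group of $\Gal(K_\C/\FQ)$, and let $n=|\Xi|$. We claim that
\begin{align}\label{condsum}
\sum_{1\neq\chi\in\Xi}\frac1{\cond(\chi)}\leq\frac{2n}{21}.
\end{align}
No conductor is congruent to $2$ modulo $4$. The nontrivial even primitive characters of conductor at most $10$ are the quadratic characters $\chi_5,\chi_8$ and the cubic characters $\chi_7^{\pm1},\chi_9^{\pm1}$, where the index is the conductor.

Suppose $\chi_5\in\Xi$, so that $n\geq4$. In a nontrivial coset of $\langle\chi_5\rangle$, either both conductors are multiples of $5$ and at least $15$, or they are $f$ and $5f$ with $f\geq7$. Such a coset contributes at most $\frac6{35}$. The sum is thus at most $\frac15+(\frac n2-1)\frac6{35}=\frac{3n+1}{35}\leq\frac{2n}{21}$.

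Suppose $\chi_5\notin\Xi$ and $\chi_7\in\Xi$. The subgroup $\langle\chi_7\rangle$ contributes $\frac27$. In each of its other cosets, two members have conductor a multiple of $7$ and at least $21$, and the third has conductor at least $8$. Since $\frac2{21}+\frac18<\frac27$, the sum is at most $\frac n3\cdot\frac27$.

If $\Xi$ contains neither $\chi_5$ nor $\chi_7$, then at most three terms exceed $\frac2{21}$, and these are at most $\frac18$. The sum is at most $\frac{2(n-1)}{21}+3(\frac18-\frac2{21})<\frac{2n}{21}$. This proves (\ref{condsum}).

Now let $x_\sigma=1/\sigma(D)$ and let $\bar x$ be the mean of these numbers. Parseval's identity, Theorem \ref{conductor} and (\ref{condsum}) give $\sum_\sigma(x_\sigma-\bar x)^2\leq\frac2{21}$. For $\sigma\neq1$ we conclude that $(x_1-x_\sigma)^2\leq2(x_1-\bar x)^2+2(x_\sigma-\bar x)^2\leq\frac4{21}$.
\end{proof}

\begin{theo}\label{noDm}
For $m\geq4$, there is no spherical fusion category of global dimension $D_m=\sqrt5(1-\phi^{-2m})$.
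\end{theo}
\begin{proof}
Suppose there is one. After Galois conjugation we have a category $\C$ whose global dimension is $D=\sqrt5(\phi^{2m}-1)$, with conjugate $D'=D_m$. Then
\begin{align}\label{extremal}
D=\phi^{2m}D',\qquad \frac1{D'}-\frac1D=\frac1{\sqrt5}.
\end{align}
Since $\frac1{\sqrt5}>\frac2{\sqrt{21}}$, Lemma \ref{otherfields} shows that $K_\C=\FQ(\sqrt5)$. By Lemma \ref{upper},
\begin{align}\label{tausmall}
\tau/D\leq\phi^{-m/2}.
\end{align}

\emph{Step 1: $3$ divides $m$.} The image of $\phi$ in $\Z[\phi]/(2)=\FF_4$ has order $3$. If $3\nmid m$, then $D$ is prime to $2$, so $N$ is odd by (Z4). As $\sigma_2(\sqrt5)=-\sqrt5$, Lemma \ref{indicator} gives $\tau=D/D'$. Then $\tau/D>\frac1{\sqrt5}>\phi^{-2}$, which contradicts (\ref{tausmall}).

\emph{Step 2: $m=6$.} Theorem \ref{mainineq}, equation (\ref{extremal}) and the identity $3-\phi^2=\phi^{-2}$ give
\begin{align}\label{taularge}
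\frac{\tau+1}{D}\geq\frac{\phi^{-2}}{\sqrt5}+\frac3D.
\end{align}
Since $\sqrt5<\phi^2$, it follows that $\tau/D>\phi^{-4}$. So $m<8$ by (\ref{tausmall}), and only $m=6$ remains. In this case
\begin{align*}
\phi^6=9+4\sqrt5,\qquad D=40\phi^6,\qquad D+D'=720,\qquad DD'=1600,\qquad a_+=\frac9{20}.
\end{align*}

\emph{Step 3: $\tau+1=7\phi^6$.} By (\ref{extremal}) we have $a_-=-\frac1{\sqrt5}$, so Proposition \ref{keyprop}(3) gives $a_-+b_-=0$. This says that $(\tau+1)/D$ equals its conjugate. Hence the algebraic integer
\begin{align*}
k:=(\tau+1)\phi^{-6}=40\cdot\frac{\tau+1}{D}
\end{align*}
lies in $\Z$. From (\ref{taularge}) we get $k\geq8\sqrt5\,\phi^{-2}+3\phi^{-6}=7$. On the other hand, Lemma \ref{upper} gives $(r-1)^2\leq881$, so $r-1\leq29$. As $D<718$, the Cauchy-Schwarz inequality yields
\begin{align*}
\tau+1\leq2+\sqrt{(r-1)(D-1)}<147<9\phi^6.
\end{align*}
So $k\in\{7,8\}$. The simple objects that are not self-dual come in pairs of equal dimension. Therefore $\tau^2\equiv\sum_{X\cong X^*}d_X^2\equiv D\equiv0$ modulo the prime $2$ of $\Z[\phi]$. Thus $\tau+1$ is prime to $2$, and $k=7$.

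\emph{Step 4: the fifth indicator.} We now have $a_++b_+=\frac{2k}{40}=\frac7{20}$, so $b_+=-\frac1{10}$ and $2a_+-b_+=1$. By Proposition \ref{keyprop}(1), the vector $w_+$ is fixed by $\Gamma_5$. If we replace the $\Gamma_5$-component of $u_5$ by that of $u_1$, we obtain an element of $\Omega_1$. So Lemma \ref{coefficients} gives $\langle\rho(u_5)w_+,w_+\rangle=a_+$. By Proposition \ref{keyprop}(3) we have $\rho(u_5)w_-=w_-$. Since $\rho(u_5)$ is unitary, $\rho(u_5)w_+$ is orthogonal to $w_-$. Lemma \ref{indicator} now yields
\begin{align*}
\dim(y_5)=D\,\langle\rho(u_5)e_I,e_I\rangle=\frac D2\,(a_++1)=29\phi^6.
\end{align*}
This is nonzero modulo $1-\zeta_5$, whereas $5$ divides $D$. This contradicts Lemma \ref{congruence}.
\end{proof}

Since $\sqrt5$ is not totally positive, it does not lie in $X_s$. So Theorems \ref{candidates} and \ref{noDm} give the following.

\begin{coro}\label{seven}
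The global dimensions of spherical fusion categories in $[1,\sqrt5]$ are exactly
\begin{align*}
1,\qquad \frac{5-\sqrt5}2,\qquad \alpha_3,\qquad \frac{15-5\sqrt5}{2},\qquad 2,\qquad 20-8\sqrt5,\qquad \alpha_5.
\end{align*}
\end{coro}

\begin{rema}
With $q=\phi^{-2}$ we have $D_m=(1+q)(1+q+\cdots+q^{m-1})$, the Poincar\'e polynomial of the dihedral group of order $2m$. The cutoff at $m=3$ parallels the fact that only the first three Bisch-Haagerup fish graphs come from subfactors \cite{Liu}; see also \cite{IMP}. Those results concern unitary categories with prescribed fusion rules. Theorem \ref{noDm} assumes only the value of the global dimension.
\end{rema}

Global dimensions cannot approach $\sqrt5$ from above either.

\begin{theo}\label{nolimit}
For every $c<\frac{\sqrt{21}}2\approx2.291$, only finitely many spherical fusion categories have global dimension at most $c$. In particular, $\sqrt5$ is not a limit point of $X_s$. Among categories with quadratic dimension field, the same finiteness holds for every $c<3\sqrt5\,\phi^{-2}\approx2.562$.
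\end{theo}
\begin{proof}
By Lemma \ref{finite}, it suffices to bound the conjugates of the global dimension.

Suppose first that the dimension field is $\FQ(\sqrt5)$ and $c<3\sqrt5\,\phi^{-2}$. After Galois conjugation we may assume $D'\leq c$. Theorem \ref{mainineq} and Lemma \ref{upper} give
\begin{align*}
0<\frac3c-\frac{\phi^2}{\sqrt5}\leq\frac{\tau+1}{D}\leq\Big(\frac cD\Big)^{1/4}+\frac1D,
\end{align*}
which bounds $D$ in terms of $c$.

Now let $K_\C\neq\FQ(\sqrt5)$ and $D\leq c$. Lemma \ref{otherfields} gives $\frac1{\sigma(D)}\geq\frac1c-\frac2{\sqrt{21}}$ for all $\sigma$, and the right-hand side is positive when $c<\frac{\sqrt{21}}2$. If $K_\C$ is quadratic, then its conductor is at least $8$. Theorem \ref{conductor} then gives $\frac1{D'}\geq\frac1c-\frac1{\sqrt8}$, which is positive when $c<3\sqrt5\,\phi^{-2}$.
\end{proof}

\section{Fusion categories whose global dimension has odd norm}\label{section5}
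In this section the norm of $D$ is odd. By (Z4) the number $N$ is odd, so $\sigma_2$ acts on $K_\C$. Part (2) below adapts the proof in \cite{HR} that a modular category without nontrivial self-dual simple objects is integral.

\begin{prop}\label{frobenius}
Assume that $D$ has odd norm.
\begin{itemize}
\item[(1)] Every formal codegree $f$ of $\C$ satisfies $\sigma_2(f)\leq rf^2$.
\item[(2)] If $K_\C\neq\FQ$, then $\sigma_2$ acts nontrivially on $K_\C$.
\end{itemize}
\end{prop}
\begin{proof}
(1) Choose $E$ with $f_E=\sigma_2(f)$. By Lemma \ref{indicator}, the Cauchy-Schwarz inequality and (\ref{codegree}),
\begin{align*}
\dim(E)\frac{f_E}{f}=\tr_E(y_2)\leq\sum_X|\tr_E(X)|\leq\sqrt{r\dim(E)f_E}.
\end{align*}
Squaring gives $f_E\leq rf^2$.

(2) Suppose that $\sigma_2$ is trivial on $K_\C$. The center $\Y(\C)$ is itself a spherical fusion category. Its global dimension $D^2$ has odd norm, and its dimension field lies in $K_\C$. So $\sigma_2$ fixes all its formal codegrees. By Lemma \ref{indicator}, the element $y_2$ of $\Gr(\Y(\C))$ acts as $1$ on every irreducible representation, hence equals $I$. Thus $I$ is the only self-dual simple object of $\Y(\C)$. The objects $A_\sigma$ are self-dual and pairwise non-isomorphic, so $\Gal(K_\C/\FQ)$ is trivial.
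\end{proof}

\begin{theo}\label{odd}
Let $\C$ be a spherical fusion category of rank $r$ whose global dimension $D$ has odd norm.
\begin{itemize}
\item[(1)] If $K_\C$ is quadratic, then $D'\leq D^5$. Hence, for every $c$, only finitely many such categories have $D\leq c$.
\item[(2)] If $[K_\C:\FQ]$ is prime, or more generally if $\sigma_2$ generates $\Gal(K_\C/\FQ)$, then
\begin{align*}
\FPdim(\C)\leq r^{2^{r^2+1}}.
\end{align*}
Hence there are only finitely many such categories of each rank.
\end{itemize}
\end{theo}
\begin{proof}
If $[K_\C:\FQ]$ is prime, then $\sigma_2$ generates $\Gal(K_\C/\FQ)$ by Proposition \ref{frobenius}(2).

(1) Lemma \ref{indicator} gives $\tau=D/D'$. By Lemma \ref{upper} we get $1/D'\leq(D'/D)^{1/4}$, that is, $D\leq D'^5$. The same argument for a Galois conjugate of $\C$ gives $D'\leq D^5$. Finiteness follows from Lemma \ref{finite}.

(2) We follow Landau's argument for the number of conjugacy classes of a finite group. Let $\Nm$ be the norm of $K_\C/\FQ$, and let $f$ be a formal codegree. By Proposition \ref{frobenius}(1) and induction, $r\sigma_2^j(f)\leq(rf)^{2^j}$ for all $j\geq0$. As $[K_\C:\FQ]\leq r$, this gives
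\begin{align}\label{normbound}
\Nm(f)\leq(rf)^{2^r-1}.
\end{align}

Split the set of values of the formal codegrees into Galois orbits. Let $g_1<\cdots<g_k$ be the smallest members of these orbits, so $k\leq r$. Put $\Pi_0=1$ and $\Pi_i=\Nm(g_1)\cdots\Nm(g_i)$. Fix $i\leq k$, and consider the sum of $\dim(E)/f_E$ over those $E$ for which $f_E$ lies in one of the first $i-1$ orbits. This sum is rational, and its product with $\Pi_{i-1}$ is an algebraic integer. By (\ref{codegree}), the sum over the remaining $E$ is therefore a positive element of $\Pi_{i-1}^{-1}\Z$. It is also at most $r/g_i$, because $\sum_E\dim(E)\leq r$. Hence $g_i\leq r\Pi_{i-1}$, and (\ref{normbound}) gives
\begin{align*}
r^2\Pi_i\leq(r^2\Pi_{i-1})^{2^r}.
\end{align*}
It follows that $\Pi_k\leq(r^2)^{2^{rk}}\leq r^{2^{r^2+1}}$. The number $\FPdim(\C)$ is a formal codegree and all its conjugates are at least $1$, so $\FPdim(\C)\leq\Nm(\FPdim(\C))\leq\Pi_k$. Finally, there are finitely many fusion rings of bounded Frobenius-Perron dimension, and each has finitely many categorifications \cite[Theorem 9.1.4]{EGNO}.
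\end{proof}

The constant $\frac{\sqrt{21}}2$ in Theorem \ref{nolimit} comes from the cubic field of conductor $7$, for which (\ref{condsum}) is an equality. This field is the next case to consider for the question of \cite{ENO}.

\begin{ques}
Do only finitely many spherical fusion categories with dimension field $\FQ(\zeta_7+\zeta_7^{-1})$ have global dimension at most $\frac52$?
\end{ques}

\end{document}
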